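\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\\}

\begin{document}
\sloppy

\begin{center}
{\LARGE\bf Gluon Polarization from Jet Pairs in}\\[3mm]
{\LARGE\bf Singly Polarized $p\vec N$ Collisions}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The azimuthal correlation of two jets is shown to measure the gluon
helicity distribution $\Delta G(x)$ when only one nucleon is polarized and
no final state spin is observed. The asymmetry is of leading twist and of
order $\alpha_s$. It is derived in closed form for all parton channels,
with full colour and flavour dependence, in the limit where the jet pair
is well separated in rapidity from the recoiling parton. The structure of
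the unpolarized beam then cancels. For jets of equal transverse momentum
at right angles in azimuth, one to two units of rapidity apart, the
analyzing power is $(0.12$--$0.14)\,\alpha_s$ for gluons, while that for
quarks passes through zero. The rate is of order $\alpha_s^3$, compared
with $\alpha_{em}^2\alpha_s$ for the known lepton pair method.
\end{abstract}

\section{Introduction}

A polarized internal target in an unpolarized proton beam was studied for
HERA in 1995. In his summary of that study W.-D.~Nowak \cite{now} reported
that, with 240~pb$^{-1}$, lepton pairs could not separate $\Delta G=0$ from
$\Delta G=2$, and that $J/\psi$ pairs would give only some 30 useful
events. Results for single $J/\psi$ production were preliminary. He listed
a practicable single spin measurement of $\Delta G$ among the missing parts
of the programme. The question has returned with LHCspin \cite{lhc}, a
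polarized gas target proposed for the LHC at $\sqrt s=115$~GeV, whose
acceptance covers the target hemisphere.

This paper shows that no lepton, photon or quarkonium is needed for such a
measurement. If two jets are ordered in rapidity, the sine of their
azimuthal separation is a pseudoscalar and can be correlated with the
nucleon helicity. The necessary phase comes from the rescattering of the
two jets and is calculable.

Section~2 recalls what is known. The phase is derived in section~3. The
main result, eqs.~(\ref{gg})--(\ref{AL}), is obtained and checked in
section~4, and its size is discussed in section~5.

\section{Review of Earlier Work}

\head{Lepton Pair and Leptoproduction Asymmetries.}
The idea of reaching helicity distributions through a one--loop phase is
due to B.~Pire and J.~Ralston and to R.~Carlitz and R.~Willey \cite{dy},
who applied it to lepton pairs. H.~Yokoya \cite{yok} found angular
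coefficients of up to about 5\% and discussed their sensitivity to
$\Delta G$. The absorptive amplitudes were revisited in \cite{lyu}.
M.~Abele et al.\ \cite{abe} calculated the corresponding asymmetry in
semi--inclusive leptoproduction. There the gluon term carries the small
colour factor $C_A-2C_F=1/N$. These papers are the closest to the present
one. All of them require an electroweak boson.

\head{Spin Transfer.}
Other proposals use the polarization of a produced $\chi_{c2}$ \cite{cor},
$\Lambda_c$ \cite{ryk} or $\Lambda$. The last case has now been calculated
at next--to--leading order \cite{jag}. They need either photon polarimetry
or spin dependent fragmentation functions.

\head{Three--Jet Final States.}
Double spin asymmetries were given in \cite{don}, and an event handedness
in $e^+e^-$ annihilation was studied by A.~Brandenburg, L.~Dixon and
Y.~Shadmi \cite{bds}. The one--loop five--parton amplitudes are known
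\cite{bdk,five}, and E.~Byrne \cite{byr} has analyzed their dispersive
parts in the limit used here. The absorptive parts needed below are
implicit in \cite{bdk,five}, but are more easily derived directly. The new
result is the single helicity asymmetry. To my knowledge it has not been
calculated for jet production in hadron collisions.

\section{QCD Based Rescattering Phase}

\head{Kinematics.}
Collinear factorization is assumed, with $N$ colours and $n_f$ massless
flavours. The subprocess is $a+b\to1+2+3$. Parton $a$ belongs to the
polarized nucleon and defines the positive $z$ axis of a right--handed
frame. Partons 1 and 2 give the observed jets. All results refer to the
{\it forward limit}
\[
Y=\min(y_1,y_2)-y_3\to\infty
\]
at fixed, non--zero transverse momenta of the three partons.

Transverse momenta are written as complex numbers,
$k_j=|k_j|e^{i\phi_j}$. A bar over a variable means $\bar r=1-r$. Let
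$\eta=y_1-y_2$, $\phi=\phi_1-\phi_2$ and
\begin{gather}
z=\frac{k_1^+}{k_1^++k_2^+},\qquad
\tau=\frac{k_1^-}{k_1^-+k_2^-},\qquad
Q=k_1+k_2,\qquad p=\bar zk_1-zk_2, \notag\\
\omega=\frac{\bar zk_1}{zk_2}=e^{-\eta+i\phi},\qquad
\beta=1-\omega,\qquad B=\bar\tau\beta, \label{def}\\
\ell_n=\int_\tau^1\frac{dt}{t}\,\bar t^{\,n}
      =-\ln\tau-\sum_{m=1}^n\frac{\bar\tau^m}{m}. \notag
\end{gather}
Then $\tau/\bar\tau=|\omega|^2z/\bar z$, and the pair mass is given by
$M^2=|p|^2/(z\bar z)$. The two jets fix the momentum fraction of $a$,
$x=(|k_1|e^{y_1}+|k_2|e^{y_2})/\sqrt s$.

\head{Origin of the Asymmetry.}
The argument is that of \cite{der}. Split the transition matrix into
Hermitian parts, $\M=\mathcal D+i\mathcal A$. By $PT$ invariance,
reversing all helicities at fixed momenta leaves $|\mathcal D_{fi}|^2$
unchanged and reverses the sign of its interference with
$i\mathcal A_{fi}$. Tree graphs, including real emission, and dispersive
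loop corrections therefore give no single helicity asymmetry. At lowest
order the asymmetry comes entirely from
\begin{equation}
2\,\mathrm{Re}\,(\M_0^\dagger\, i\mathcal A)
 =\alpha_s\,\im\,(\M_0^\dagger K),\qquad
\mathcal A\equiv-\frac{\alpha_s}{2}K . \label{odd}
\end{equation}
Here $\M_0$ is the Born amplitude and colours are summed. By unitarity,
$K$ is the sum of the two--particle cuts in $s_{ab}$, $s_{13}$, $s_{23}$
and $s_{12}$.

Any part of $K$ which is a Hermitian colour matrix acting on $\M_0$ drops
out of (\ref{odd}). The Coulomb divergences of the cuts are of this form,
so the result is finite.

\head{Born Amplitudes.}
In the forward limit parton $b$ acts as a colour Coulomb field
\cite{bks}, and $a$ splits before or after crossing it. Let $V$ be the
colour tensor of $a\to12$, with $\langle V|V\rangle=1$ and
$(T_1+T_2)V=VT_a$. Introduce the spinors
$\lambda_j=(\mu_j,\nu_j)=(\sqrt{z_j},\,k_j/\sqrt{z_j})$, where $z_1=z$ and
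$z_2=\bar z$.

It is enough to treat the helicity configurations with $h_a-h_1-h_2=-1$,
since the others follow by reversing all helicities. Their light--cone wave
function is $\mu_1^{n_1}\mu_2^{n_2}/p$, with $n_j=2-2h_j$:
\begin{center}
\begin{tabular}{c|ccccc}
 & $g_+\to gg$ & $g_-\to gg$ & $g_-\to q\bar q$ & $q_+\to qg$
 & $q_-\to qg$\\ \hline
$(n_1,n_2)$ & $(0,0)$ & $(4,0),(0,4)$ & $(3,1),(1,3)$ & $(1,0)$ & $(3,0)$
\end{tabular}
\end{center}
Put $C_1^c=T_2^cV$ and $C_2^c=T_1^cV$. Attaching the exchanged gluon, of
colour $c$, to partons 2, 1 and $a$ gives
\[
C_1^c\Big(\frac1{k_1}-\frac1p\Big)-C_2^c\Big(\frac1{k_2}+\frac1p\Big)
=-Q\,(C_1^cX_1+C_2^cX_2),
\]
where, with $\langle12\rangle=\nu_1\mu_2-\nu_2\mu_1$,
\begin{equation}
X_1=\frac{z}{pk_1}=\frac1{\langle12\rangle\nu_1\mu_2},\qquad
X_2=\frac{\bar z}{pk_2}=\frac1{\langle12\rangle\nu_2\mu_1}=\omega X_1 .
\end{equation}
Up to a factor which is constant at fixed total momentum of the pair,
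\begin{equation}
\M_0=\mu_1^{n_1}\mu_2^{n_2}\,T_b^c\,(C_1^cX_1+C_2^cX_2). \label{born}
\end{equation}

Remove from $|\M_0|^2$ and from $\im(\M_0^\dagger K)$ the factor
$z^{n_1}\bar z^{n_2}|X_1X_2|$ and the Born colour trace of $b$. Call the
remainders $U$ and $\delta$, so that
\[
U=e^{\eta}\langle C_1|C_1\rangle+e^{-\eta}\langle C_2|C_2\rangle
  +2\cos\phi\,\langle C_1|C_2\rangle .
\]
The cross section for nucleon helicity $\pm$ is then
\begin{gather}
\frac{d\sigma_\pm}{dy_1dy_2d^2k_1d^2k_2}
=\frac{2\alpha_s^3\,F}{\pi^2(N^2-1)|Q|^2M^2|k_1k_2|}
 \sum_{a\to12}\big[xf_a(x)H\pm\alpha_s\,x\Delta f_a(x)\Delta H\big],
\label{xs}\\
H=\kappa\sum z^{n_1}\bar z^{n_2}\,U,\qquad
\Delta H=\kappa\sum\mathrm{sgn}(h_a)\,z^{n_1}\bar z^{n_2}\,\delta .
\label{HH}
\end{gather}
The sums in (\ref{HH}) run over the configurations listed above, and
$\kappa=N,\frac12,C_F$ for $gg$, $q\bar q$, $qg$. The beam enters through
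$F=\sum_bT_b^2\int dx_b\,f_b(x_b)$, taken over the accepted range of
$y_3$. The normalization follows from the limit $p\to0$. There (\ref{xs})
must equal the elastic cross section
$d\hat\sigma/d^2Q=4\alpha_s^2T_a^2T_b^2/[(N^2-1)|Q|^4]$ times the
splitting probability $\alpha_sP(z)\,dz\,d^2p/(2\pi^2|p|^2)$, with
$z\bar zP(z)=\kappa\sum z^{n_1}\bar z^{n_2}$.

\head{Cuts through the Beam Parton.}
These three cuts do not contribute, as is shown next. In the forward limit
their $2\to2$ factor is a Coulomb exchange. Parton $j$, at impact parameter
$r_j$, acquires the phase
\[
\chi_j=A_j\varphi_j,\qquad A_j=T_j\cdot T_b,\qquad
\varphi_j=-4\pi\alpha_s\int\frac{d^2l}{(2\pi)^2}
          \frac{e^{il\cdot r_j}}{|l|^2}.
\]
The Born term is the wave function times $\chi_1+\chi_2-\chi_a$. The final
state cuts multiply it by $\frac i2(\chi_1+\chi_2)$ from the left, and the
initial state cut by $\frac i2\chi_a$ from the right. With $A=A_1+A_2$,
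their sum is $i/2$ times
\begin{equation}
(\chi_1+\chi_2)^2-\chi_a^2
=\tfrac12\{A,\;A_1\varphi_1^2+A_2\varphi_2^2-A\varphi_a^2\}
-\tfrac12\{A_1,A_2\}(\varphi_1-\varphi_2)^2 . \label{eik}
\end{equation}
The first term contains the Born structure with $\varphi$ replaced by
$\varphi^2$. In momentum space this only changes a real function of $|Q|$.
The anticommutator applies a Hermitian matrix to the final or the initial
colours, so this term drops out.

The second term leads to an integral familiar from Coulomb corrections to
pair production \cite{iva},
\begin{equation}
\int\frac{d^2l\;|Q|^2}{|l|^2|Q-l|^2}
\Big[\frac2{k_1-l}-\frac1{k_1}+\frac1{k_2}\Big]
=2\pi\,Q\,(X_2-X_1)\ln\frac{|k_1|^2}{|k_2|^2}. \label{coul}
\end{equation}
To obtain it, put $l=\zeta Q$ and $k_1=\gamma Q$. Subtract from the
bracket its linear interpolation between $\zeta=0$ and $\zeta=1$. That
piece is odd under $\zeta\to1-\zeta$ and integrates to zero. What remains
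is
\[
\frac{2}{Q\gamma(\gamma-1)}\int\frac{d^2\zeta}{\gamma-\zeta}
\Big[\frac1{\zeta^*-1}-\frac1{\zeta^*}\Big]
=\frac{2\pi}{Q\gamma(1-\gamma)}\ln\frac{|\gamma|^2}{|1-\gamma|^2}.
\]
This is (\ref{coul}), because $X_2-X_1=1/(k_1k_2)$.

The contribution to $K$ is thus a real multiple of
$\{A_1,A_2\}V(X_2-X_1)$. In its interference with (\ref{born}) the trace
$\tr(T_b^e\{T_b^c,T_b^d\})$ is zero for a gluon and $\pm d^{cde}/2$ for a
quark or antiquark. Moreover $\im[X_j^*(X_2-X_1)]=|X_1X_2|\sin\phi$ for
both $j=1$ and $j=2$. The interference is therefore proportional to
\begin{equation}
\langle V|\,d^{cde}(T_1+T_2)^eT_1^cT_2^d\,|V\rangle
=\tfrac13\big(C^{(3)}_a-C^{(3)}_1-C^{(3)}_2\big)=0 . \label{cas}
\end{equation}
Here $C^{(3)}=d^{cde}T^cT^dT^e$ is the cubic Casimir invariant. It is zero
for gluons and opposite for quarks and antiquarks, so it is conserved in
every splitting.

\head{Cut through the Jet Pair.}
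Only the rescattering $1'2'\to12$ is left. Following \cite{rot}, the
intermediate momenta are parametrized by a rotation of the spinors,
\[
\lambda_1'=c\lambda_1-w\lambda_2,\qquad
\lambda_2'=w^*\lambda_1+c\lambda_2,\qquad
c=\sqrt{\bar t},\quad w=\sqrt t\,e^{i\psi}.
\]
This leaves $\langle12\rangle$ unchanged. The cut is
$\mathcal A=\frac1{16\pi}\int_0^1dt\int\frac{d\psi}{2\pi}
\sum\M_{2\to2}\,\M_0'$.
Summing over ordered pairs $(1',2')$, one needs only the part of
$\M_{2\to2}$ with the colour factor of exchange between $1'\to1$ and
$2'\to2$. This accounts for the crossed graph and for the factor $1/2$ of
identical gluons. Quark annihilation is treated separately below.

That part of $\M_{2\to2}$ is $-8\pi\alpha_s/t$ times a colour factor and a
monomial in $c,w,w^*$. The monomial combines with the ratio of the
intermediate to the final numerator in (\ref{born}) to give a weight $W$.
The weights follow from the usual state sum for maximally helicity
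violating amplitudes \cite{bddk}. Line $j$ carries $n_j$ distinct indices,
and each index supplies one factor:
\[
v=\frac{c\mu_1'}{\mu_1}\ \ (1'\to1),\qquad \bar v\ \ (2'\to1),\qquad
u=\frac{c\mu_2'}{\mu_2}\ \ (2'\to2),\qquad \bar u\ \ (1'\to2).
\]
The signs of the colour factors are such that they all reduce to
$T_1\cdot T_2$ for adjoint fermions.

For $q\bar q\to q\bar q$ of one flavour the rule gives
$v^3u+\bar v^3\bar u=W_t-W_s$. As in Bhabha scattering, this consists of
an exchange and an annihilation graph,
\begin{equation}
W_t=v^3u/\bar t,\qquad W_s=tW_t-\bar v^3\bar u ,
\end{equation}
each of which has its own colour factor.

Let $E_j$ be the colour tensor that multiplies $X_j'$ in a given cut. Then
$K=\mu_1^{n_1}\mu_2^{n_2}T_b^c\sum_{\rm cuts}\sum_jE_j^cX_jI_j[W]$, with
\begin{equation}
I_j[W]=\int_0^1\frac{dt}{t}\Big[\int\frac{d\psi}{2\pi}\,
       W\,\frac{X_j'}{X_j}-W\big|_{t=0}\Big]. \label{I}
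\end{equation}
The subtraction removes the Coulomb divergence, which is proportional to
$T_1\cdot T_2\,\M_0$.

The variable $\xi=w\mu_2/(c\mu_1)$ runs over the circle
$|\xi|^2=t\bar z/(\bar tz)$. In terms of it,
\[
v=\bar t(1-\xi),\qquad u=\frac{\bar v}{\xi},\qquad
\frac{X_1'}{X_1}=\frac{\xi\omega}{(\omega-\xi)(t+\bar t\xi)},\qquad
\frac{X_2'}{X_2}=\frac{\xi}{(1-\xi)(\bar t\xi+t\omega)} .
\]
All weights have at most a simple pole at $\xi=0$. With
$r=t^{-1}(\xi W)|_{\xi=0}$, the residue theorem gives
\begin{align}
\int\frac{d\psi}{2\pi}W\frac{X_1'}{X_1}
&=r+\frac{\theta(\bar z-t)\,W|_{\xi=-t/\bar t}
         -\theta(t-\tau)\,W|_{\xi=\omega}}{\bar t+t/\omega},\notag\\
\int\frac{d\psi}{2\pi}W\frac{X_2'}{X_2}
&=\frac r\omega+\frac{\theta(\bar\tau-t)\,W|_{\xi=-t\omega/\bar t}
         -\theta(t-z)\,W|_{\xi=1}}{\bar t+t\omega}. \label{res}
\end{align}
At the four poles, in the order written, $v=1$, $\bar t\beta$,
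$1-t\beta$ and $0$.

For $W=1$ the primitive in the first line is $\ln[t/(\bar t+t/\omega)]$.
The identities $z+\bar z/\omega=zQ/k_1$ and
$\bar\tau+\tau/\omega=\bar\tau Q^*/k_2^*$ show that the result is real:
\[
I_1[1]=L_1=\ln\frac{\bar z|k_1|^2}{z|Q|^2},\qquad
I_2[1]=L_2=\ln\frac{z|k_2|^2}{\bar z|Q|^2}.
\]
For the other weights the denominators in (\ref{res}) cancel, after a
multiple of $W=1$ has been removed, and only powers of $t$ remain to be
integrated. For $W_t$ and $W_s$ one has $r=\bar t^{\,2}$ and
$r=t(t^2+\bar t^{\,2})$. The results are collected in table~1.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l}
$W$ & $I_1[W]$ & $I_2[W]$\\ \hline
$\bar v$ & $-\omega\ell_0$ & $L_2-\ln\bar\tau$\\
$v\bar v$ & $-\omega\beta\ell_1$ & $B$\\
$v^2\bar v^2$ & $-\omega\beta^2(\ell_2-\beta\ell_3)$ & $B^2/2-B^3/3$\\
$\bar v^3$ & $-\omega S$,\quad $S\equiv\ell_0-2\beta\ell_1+\beta^2\ell_2$
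           & $L_2-\ln\bar\tau-B-B^2/2$\\
$W_t$ & $d_1\equiv-\frac32-\beta^3\ell_2$
      & $d_2\equiv-[\frac32+\beta(\ln\bar\tau-2B+B^2/2)]/\omega$\\
$W_s$ & $J\equiv\frac23-B+B^2-\frac23B^3$ & $J/\omega$
\end{tabular}
\caption{The integrals (\ref{I}), with the definitions of $S$, $d_1$,
$d_2$ and $J$.}
\end{table}

\section{Jet Pair Asymmetries}

\head{Colour Factors.}
With $m_{ij}=4\langle C_i|E_j\rangle$, eq.~(\ref{odd}) becomes
\begin{equation}
\delta=\frac14\sum_{\rm cuts}\im\big[(e^{\eta}m_{11}+e^{-i\phi}m_{21})I_1
      +(e^{-\eta}m_{22}+e^{i\phi}m_{12})I_2\big]. \label{delta}
\end{equation}
For gluon exchange $E_j=T_1\cdot T_2\,C_j$. Let
$\vartheta=\langle V|T_1\cdot T_2|V\rangle$, which is $-N/2$ for $gg$ and
$qg$, and $1/(2N)$ for $q\bar q$. The commutation relations give
\[
m_{11}=(4T_2^2-2N)\vartheta,\qquad m_{22}=(4T_1^2-2N)\vartheta,\qquad
m_{12}=m_{21}=(4\vartheta+2N)\vartheta .
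\]
The other tensors are listed next. Here $t^a$ and $T^a$ are fundamental
and adjoint generators, and scalar products are to be divided by
$\tr(t^at^a)$.
\begin{itemize}
\item For a final $qg$ pair with gluon colour $b$, $C_1=[t^b,t^c]$ and
$C_2=t^ct^b$. Quark exchange gives
\[
E_1=-t^et^bt^ct^e=\frac{t^bt^c}{2N}-\frac{\delta^{bc}}4,\qquad
E_2=-t^dt^bt^e(T^c)_{de}=\frac{\delta^{bc}}4 .
\]
\item For a final $q\bar q$ pair, $C_1=-t^at^c$ and $C_2=t^ct^a$.
Annihilation gives $E_j=n_ft^e\,\tr(t^eC_j)$. Intermediate gluons give
\[
E_1=t^dt^e(T^aT^c)_{de}=-\frac N2C_1+\frac{\delta^{ac}}4,\qquad
E_2=-\frac N2C_2-\frac{\delta^{ac}}4 .
\]
\item For a final $gg$ pair, intermediate quarks replace the adjoint box
trace by the two orientations of the fundamental one. Using
$f^{abe}t^at^b=\frac i2Nt^e$ twice, the diagonal elements are $n_f/N$
times those for gluon exchange. The off--diagonal ones vanish because
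$f^{abe}t^at^dt^b\propto\delta^{de}$.
\end{itemize}
Table~2 shows the outcome. Its weights reduce to those of table~1 through
\begin{gather*}
v^4+\bar v^4=1-4v\bar v+2v^2\bar v^2,\qquad
v^3\bar v+v\bar v^3=v\bar v-2v^2\bar v^2,\\
v^3=1-3v\bar v-\bar v^3,\qquad
v^3\bar u+\bar v^3u=1-3v\bar v-W_t+W_s .
\end{gather*}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|cccc}
final state & rescattering & $W$ & $m_{11}$ & $m_{22}$ & $m_{21}$
 & $m_{12}$\\ \hline
$gg\ (0,0)$ & gluon exchange & $1$ & $-N^2$ & $-N^2$ & 0 & 0\\ \hline
$gg\ (4,0)$ & gluon exchange & $v^4+\bar v^4$ & $-N^2$ & $-N^2$ & 0 & 0\\
 & from $q\bar q$ & $v^3\bar v+v\bar v^3$ & $-n_fN$ & $-n_fN$ & 0 & 0\\
\hline
$qg\ (n,0)$ & gluon exchange & $v^n$ & $-N^2$ & 1 & 0 & 0\\
 & quark exchange & $\bar v^n$ & 1 & 1 & $-\rho$ & 0\\ \hline
$q\bar q\ (3,1)$ & gluon exchange & $W_t$ & $-1/N^2$ & $-1/N^2$ & $\rho$
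 & $\rho$\\
 & annihilation & $W_s$ & $n_f(N-\frac2N)$ & $n_f(N-\frac2N)$
 & $\frac{2n_f}N$ & $\frac{2n_f}N$\\
 & from $gg$ & $v^3\bar u+\bar v^3u$ & $-N^2$ & $-N^2$ & 0 & 0
\end{tabular}
\caption{All cuts through the jet pair. Here $\rho=1+1/N^2$ and $n=1,3$.}
\end{table}

The results now follow by inserting both tables into (\ref{delta}) and
(\ref{HH}). The symbol $(1\leftrightarrow2)$ stands for
$(z,\tau,\eta,\phi)\to(\bar z,\bar\tau,-\eta,-\phi)$.

\head{Gluon Pair Asymmetry.}
The configuration $(0,0)$ does not contribute, since $L_1$ and $L_2$ are
real. The configurations $(4,0)$ and $(0,4)$ give
\begin{align}
H_{gg}&=N^2(1+z^4+\bar z^4)(2\cosh\eta-\cos\phi),\notag\\
\Delta H_{gg}&=\frac{N^2}4\,z^4\big[(4N-n_f)\,\Phi-2(N-n_f)\,\Psi\big]
 +(1\leftrightarrow2), \label{gg}
\end{align}
where
\begin{align*}
\Phi&=\im\big[e^{i\phi}\beta\ell_1-e^{-\eta}B\big]
 =\sin\phi\,\big[(1-2e^{-\eta}\cos\phi)\,\ell_1+e^{-2\eta}\bar\tau\big],\\
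\Psi&=\im\big[e^{i\phi}\beta^2(\ell_2-\beta\ell_3)
      -e^{-\eta}(B^2/2-B^3/3)\big].
\end{align*}
For $n_f=N=3$ only $\Phi$ is left.

\head{Quark--Gluon Asymmetry.}
With parton 1 the quark,
\begin{align}
H_{qg}&=C_F\,z(1+z^2)(Ne^{\eta}+C_Fe^{-\eta}-N\cos\phi),\notag\\
\Delta H_{qg}&=\frac{C_Fz}4\,\im\big[3z^2(N^2e^{i\phi}\beta\ell_1
 +e^{-\eta}B)+\rho\,(N^2e^{i\phi}-e^{-\eta})(z^2S-\ell_0)\big].
\label{qg}
\end{align}
By charge conjugation the same expressions hold for antiquarks.

\head{Quark Pair Asymmetry.}
The configuration $(1,3)$ follows from $(3,1)$ by charge conjugation. For
each flavour, and for either assignment of the quark to a jet,
\begin{align}
H_{q\bar q}&=\tfrac12z\bar z(z^2+\bar z^2)
 \big(2C_F\cosh\eta+N^{-1}\cos\phi\big),\notag\\
\Delta H_{q\bar q}&=\frac{z^3\bar z}8\Big\{3N^2\Phi
 +N(N-n_f)\,\im\big[(e^{\eta}+e^{-i\phi})J\big] \label{qq}\\
&\qquad-\rho\,\im\big[(N^2-1)(e^{\eta}d_1+e^{-\eta}d_2)
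 +e^{-i\phi}d_1+e^{i\phi}d_2\big]\Big\}+(1\leftrightarrow2).\notag
\end{align}

\head{Untagged Jet Asymmetry.}
Define $H_g=H_{gg}+2n_fH_{q\bar q}$ and $H_q=H_{qg}+(1\leftrightarrow2)$,
and likewise $\Delta H_g$ and $\Delta H_q$. Let $\Sigma$ be the sum of all
quark and antiquark densities. The beam factor $F$ cancels in the ratio,
leaving
\begin{equation}
\boxed{\;A_L=\frac{d\sigma_+-d\sigma_-}{d\sigma_++d\sigma_-}
=\alpha_s\,\frac{\Delta G(x)\,\Delta H_g+\Delta\Sigma(x)\,\Delta H_q}
                {G(x)\,H_g+\Sigma(x)\,H_q}\;} \label{AL}
\end{equation}
This is odd in $\phi$. At fixed $x$, $\eta$, $\phi$ and $|k_1/k_2|$ it
depends on the transverse momentum only through the running coupling and
the evolution of the densities.

\head{Comparison with Known Results.}
Three published results test the calculation.

{\it Leptoproduction.} For photon exchange one has $C_1=-C_2$ in
$g\to q\bar q$ and $C_1=0$ in $q\to qg$. Table~1 then gives $\delta=0$ for
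$q_+$ and
\[
\frac\delta U\Big|_{g_-}=\frac1{2N}\,
 \im\Big(\frac{B^2}2-2B-\beta^2\ell_2\Big),\qquad
\frac\delta U\Big|_{q_-}=-\frac N2\,\im\Big(\frac{B^2}2-2B\Big)
 -\frac{\im\,S}{2N}.
\]
The variables of \cite{abe} are $\hat z=\tau$,
$\hat x=|Q|^2/(|Q|^2+M^2)$ and the azimuth $\phi_h$. With
$R^2=\hat x(1-\hat x)\tau\bar\tau$ one has
\begin{gather*}
z=\hat x\tau+(1-\hat x)\bar\tau-2R\cos\phi_h,\qquad
z\,\im B=-R\sin\phi_h,\\
z^2\,\im B^2=R^2\sin2\phi_h-2R(1-\hat x)\bar\tau\sin\phi_h .
\end{gather*}
Substitution reproduces the $\sin\phi_h$ and $\sin2\phi_h$ coefficients
for quarks and gluons in eqs.~(18) and (19) of \cite{abe}, including their
signs, up to the positive Born normalization of each channel.

{\it Five gluons.} Take the $({-}{-}{+}{+}{+})$ amplitude in eqs.~(8) and
(10) of \cite{bdk}. In its labels
$B=-[34]\langle23\rangle\langle41\rangle/[\langle12\rangle(s_{24}+s_{34})]$.
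Apart from the helicity independent function $V^g$, the coefficient of
$c_\Gamma\ln(-s_{23})$ is the tree amplitude times
$(4-n_f/N)B-(1-n_f/N)(B^2-\frac23B^3)$. This equals $L_2-I_2$ for the
combined weight $v^4+\bar v^4+(n_f/N)(v^3\bar v+v\bar v^3)$, as it should.

{\it Collinear quark pair.} At $\omega=1$ the three $q\bar q$ cuts add up
to
\[
K=-\frac12\Big[N\ln(z\bar z)+\frac{13N}6+\frac3{2N}-\frac{2n_f}3\Big]\M_0 .
\]
The bracket is the single pole coefficient of the one--loop
$g\to q\bar q$ splitting amplitude \cite{spl}.

\section{Sensitivity to the Gluon Polarization}

\head{Analyzing Powers.}
A convenient configuration is $|k_1|=|k_2|$ and $\phi=\pi/2$. There
$e^\eta=z/\bar z$, $\tau=\bar z$ and $B=z-i\bar z$. It lies far from the
collinear and the back--to--back regions. Table~3 gives the values of
(\ref{gg})--(\ref{qq}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
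\begin{tabular}{cc|cc|ccc}
$z$ & $\eta$ & $H_g$ & $H_q$ & $\Delta H_g/H_g$ & $\Delta H_q/H_q$
 & $\Delta H_{q\bar q}/H_{q\bar q}$\\ \hline
3/4  & 1.10 & 41.2  & 16.5 & 0.121 & $-0.014$ & 0.34\\
5/6  & 1.61 & 71.5  & 30.4 & 0.143 & $+0.033$ & 0.30\\
9/10 & 2.20 & 138.5 & 60.6 & 0.140 & $+0.058$ & 0.21
\end{tabular}
\caption{Born weights, and analyzing powers in units of $\alpha_s$, for
$|k_1|=|k_2|$, $\phi=\pi/2$ and $N=n_f=3$.}
\end{table}

For $\alpha_s=0.25$ the gluon analyzing power is 3 to 3.6\%. It is 5 to
9\% for a tagged quark pair. The quark analyzing power changes sign between
the first two rows, near $\eta=1.2$. At that point $A_L$ is proportional to
$\Delta G(x)$ alone, without any flavour tagging.

\head{Statistical Reach.}
What follows is an order of magnitude estimate at parton level. Take
$\sqrt s=115$~GeV, $|k_1|=|k_2|=4$~GeV, $x=0.3$ and the second row of
table~3, so that $y_1\simeq2.0$ and $y_2\simeq0.4$. Beam partons with
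$x_b>0.2$ then give $Y>1.6$. Assume the round values $\alpha_s=0.25$,
$xG=0.3$, $x\Sigma=0.7$ and $F=1.5$. Eqs.~(\ref{xs}) and (\ref{AL}) give
\[
\frac{d\sigma}{dy_1dy_2\,d|k_1|\,d|k_2|\,d\phi}\simeq
23~\mathrm{nb/GeV^2},\qquad
A_L\simeq0.018\,\frac{\Delta G}{G}+0.004\,\frac{\Delta\Sigma}{\Sigma}.
\]
Consider a bin of width 1~GeV in each transverse momentum, 0.5 in each
rapidity and 0.5 around each of $\phi=\pm\pi/2$. It contains about 6~nb.
With the 240~pb$^{-1}$ assumed in \cite{now} this is $1.4\times10^6$
events. At 80\% target polarization the statistical error is about
$10^{-3}$ on $A_L$, or about 0.06 on $\Delta G/G$.

\section{Conclusions}

Jet production with one longitudinally polarized nucleon has a calculable
twist-2 spin asymmetry. In the forward limit it is given at lowest order
by eqs.~(\ref{gg})--(\ref{AL}) for all parton channels. Two--gluon exchange
with the beam parton does not contribute. The asymmetry therefore depends
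only on the gluon and singlet quark distributions of the polarized nucleon,
at a value of $x$ fixed by the two jets.

The analyzing power is of the same order as for lepton pairs, while the
couplings favour the rate by $(\alpha_s/\alpha_{em})^2\sim10^3$. The gluon
term is not colour suppressed as it is in leptoproduction, and it can be
isolated by kinematics alone. No final state polarization has to be
measured.

Corrections at finite $Y$ and of higher order in $\alpha_s$ have not been
calculated. Both may be sizeable in the example of section~5, and they
would shift the zero of the quark term. At the HERA energy of 40~GeV there
is little room for a rapidity separation, so eq.~(\ref{odd}) would have to
be evaluated with the full amplitudes of \cite{bdk,five}. Jets of a few GeV
would in practice be represented by leading hadrons, which lowers the rate.
A study including fragmentation, acceptance and systematic errors is needed
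before the estimate of section~5 can be taken as an experimental
projection.

\end{document}
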